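# Entanglement entropy of two disjoint intervals in the Ising conformal field theory: an exact convergent expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the von Neumann mutual information of two disjoint intervals in the Ising conformal field theory at arbitrary cross ratio. The result is an absolutely convergent series of explicit integrals. Its first $M$ terms give the answer within $1/M$, uniformly in the cross ratio. The derivation uses no continuation in the replica index. It rests on two twist operators whose modular correlation functions we find exactly. The same functions give upper and lower bounds in terms of finite matrices, and both bounds converge to the exact value. The results extend to all $\mathrm{Spin}(N)_1$ models.

## 1 Introduction

Entanglement is by now a standard tool for characterising extended quantum systems, and it is best understood in (1+1) dimensional conformal field theory (CFT). For a subsystem $A$ with reduced density matrix $\rho_A$, the entanglement entropy is $S_A=-\mathrm{Tr}\,\rho_A\ln\rho_A$. For one interval in the vacuum, its universal part depends only on the central charge $c$ [1]. Two intervals $A_i=(u_i,v_i)$ probe the whole operator content. Their mutual information is

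$$
S_{A_1}+S_{A_2}-S_{A_1\cup A_2}=-\frac c3\ln(1-x)+F_{\rm vN}(x),\qquad x=\frac{(u_1-v_1)(u_2-v_2)}{(u_1-u_2)(v_1-v_2)},\tag{1}
$$

where $F_{\rm vN}$ is universal but model dependent.

In the replica approach, $F_{\rm vN}$ is the derivative at $n=1$ of the scaling function $\mathcal F_n(x)$ of $\mathrm{Tr}\rho_A^n$. For the Ising model, $\mathcal F_n$ is known at every integer $n$, as a sum of theta constants [2,3] or as a lattice Coulomb gas [4]. Neither form has been continued in $n$.

Several approximations have therefore been developed. One can extrapolate numerically in $n$ [5]. Rajabpour and Gliozzi [6] truncated the conformal block expansion. Ruggiero, Tonni and Calabrese [7] added further fusion channels, with coefficients continued by polynomial fits, and found that extra terms do not always improve $F_{\rm vN}$. Recently Jia [8] derived the long distance expansion to all orders from modular flow and evaluated ten orders for the Ising model. This is an asymptotic expansion, whose accuracy at finite $x$ is judged against lattice data. Expansions of this kind can diverge, as happens for the decompactified boson [9].

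An exact result has just been found for the XX chain, by Córdova, Kim and Labbedi [10] and by Tasuki [11]. The first derivation uses a triality rotation and the second a Pfaffian of Cauchy minors. Both are special to that model. To our knowledge, no exact expression at finite $x$ is available for the Ising model.

In this work we derive one. We show that, for all $0<x<1$ and $M\ge1$,

$$
\Big|F_{\rm vN}(x)+\ln2-\sum_{m=1}^{M}\Xi_m(x)\Big|\le\frac1M,\tag{2}
$$

where $\Xi_m$ is the explicit integral in Eq. (24). The expansion has no small parameter, and each term is symmetric under $x\to1-x$.

Three ingredients come from earlier work. The first is the expression of a change of mutual information as a relative entropy [12,13]. The second is the folding of two fermionic intervals into one [14]. These two were combined in Ref. [10], which is the closest work to ours. The third is the expansion of relative entropy in modular correlators [8,15]. What is new is an expansion in two bounded, non-commuting twists, the proof of its convergence, and the evaluation of all their mixed correlators.

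The paper is organised as follows. In Section 2 we express $F_{\rm vN}$ through the two twists, and in Section 3 we derive the expansion. Section 4 collects the known results on free fermions that we need. Section 5 gives the formula for the Ising model and compares it with known results. Section 6 gives the finite matrix bounds, and we conclude in Section 7. Two appendices complete the proofs.

## 2 Mutual information and twist operators

### 2.1 The algebras of two intervals

We consider $N$ left-moving and $N$ right-moving Majorana fermions, so that $c=N/2$, and the bosonic CFT obtained by summing over spin structures. This is the Ising model for $N=1$, the XX model for $N=2$, and the $\mathrm{Spin}(N)_1$ model in general. By conformal invariance we may place the intervals on a circle as

$$
A_1=(-\alpha,\alpha),\qquad A_2=A_1+\pi,\qquad x=\sin^2\alpha .
$$

We denote their union by $A$, its complement by $B=B_1\cup B_2$, and the vacuum state by $\omega=\langle\Omega|\cdot|\Omega\rangle$. We work in the continuum, where the mutual information is Araki's relative entropy $S(\omega\|\omega_\otimes)$, with $\omega_\otimes$ the product of the vacua of the two intervals.

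Four von Neumann algebras act on the even Neveu–Schwarz Fock space:

- $\mathcal N$ is generated by the even fermionic operators of $A_1$ and those of $A_2$;
- $\mathcal M$ contains all even fermionic operators of $A$;
- $\mathcal I$ contains the operators of the bosonic theory in $A$ that are invariant under the global spin flip;
- $\hat{\mathcal M}$ is the commutant of $\mathcal N_B$, the analogue of $\mathcal N$ for $B$.

We use their standard structure [13,16]. They are factors, $\mathcal M'=\mathcal M_B$, and $\mathcal N'\cap\hat{\mathcal M}=\mathbb C$. Moreover $\hat{\mathcal M}$ is graded by $\mathbb Z_2\times\mathbb Z_2$:

$$
\hat{\mathcal M}=\mathcal N\oplus\mathcal NX_f\oplus\mathcal NX_\sigma\oplus\mathcal NX_fX_\sigma,\qquad
\mathcal M=\mathcal N\oplus\mathcal NX_f,\qquad \mathcal I=\mathcal N\oplus\mathcal NX_\sigma .\tag{3}
$$

The unitary $X_f$ places a fermion in each interval, and $X_\sigma$ places a spin field in each. Let $\gamma$ be the automorphism that changes the sign of $X_f$ only, and $\delta$ the one that changes the sign of $X_\sigma$ only. Then $E_{\mathcal I}=(1+\gamma)/2$ and $E_{\mathcal M}=(1+\delta)/2$ are conditional expectations onto $\mathcal I$ and $\mathcal M$. On $\mathcal M$, $\gamma$ acts as the fermion parity of $A_2$.

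We extend $\omega_\otimes$ from $\mathcal N$ to $\hat{\mathcal M}$ by zero on the other three summands. Its restrictions to $\mathcal M$ and $\mathcal I$ are the product states of the fermionic and bosonic theories. All these states are even, so the two mutual informations may be computed on $\mathcal M$ and $\mathcal I$. We call them $I_{\mathcal M}$ and $I_{\mathcal I}$.

If $E$ is a conditional expectation onto $\mathcal B$ and $\phi=\phi\circ E$, the chain rule [17] reads

$$
S(\psi\|\phi)=S(\psi|_{\mathcal B}\|\phi|_{\mathcal B})+S(\psi\|\psi\circ E).\tag{4}
$$

Applying it twice to $S(\omega\|\omega_\otimes)$ on $\hat{\mathcal M}$ gives

$$
I_{\mathcal M}+S(\omega\|\omega\circ E_{\mathcal M})=I_{\mathcal I}+S(\omega\|\omega\circ E_{\mathcal I}).
$$

Both corrections are at most $\ln2$. Since $I_{\mathcal M}=-\frac c3\ln(1-x)$ [12,18], we find

$$
F_{\rm vN}=S(\omega\|\omega\circ E_{\mathcal M})-S(\omega\|\omega\circ E_{\mathcal I}).\tag{5}
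$$

### 2.2 The two twists

Let $J$ be the modular conjugation of $(\mathcal M,\Omega)$, and let $\gamma_B$ be the fermion parity of $B_2$, acting on $\mathcal M'$. The first twist $v$ is the canonical unitary implementation of $\gamma_B$ [19]. It satisfies $v^2=1$, commutes with $J$ and preserves the natural cone. Hence $v\mathcal Mv=\mathcal M$, and on $\mathcal M$

$$
\mathrm{Ad}\,v=\mathrm{Ad}J\circ\gamma_B\circ\mathrm{Ad}J.\tag{6}
$$

The operator $v$ commutes with $\mathcal N_B$ but not with $\mathcal M'$, so it lies in $\hat{\mathcal M}$ but not in $\mathcal M$. The product $v\,\delta(v)$ commutes with $\mathcal M$ and is therefore a number. It follows that $\delta(v)=-v$ and $\hat{\mathcal M}=\mathcal M\oplus\mathcal Mv$.

The second twist $u$ implements $\gamma$. We adjoin it by forming the crossed product

$$
\mathcal R=\hat{\mathcal M}\rtimes_\gamma\mathbb Z_2=\mathcal M\oplus\mathcal Mv\oplus\mathcal Mu\oplus\mathcal Mvu,\qquad u=u^\dagger=u^{-1}.
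$$

The sign changes $u\to-u$ and $v\to-v$ are commuting automorphisms of $\mathcal R$. Averaging over them gives a conditional expectation $E$ onto $\mathcal M$.

We define two states on $\mathcal R$. The reference state is $\phi=\omega\circ E$. The state $\psi$ equals $\omega$ on $\hat{\mathcal M}$ and vanishes on $\hat{\mathcal M}u$. With $E_u(O)=(O+uOu)/2$, Eqs. (4) and (5) give

$$
F_{\rm vN}=S(\psi\|\phi)-S(\psi\|\psi\circ E_u).\tag{7}
$$

We write $\rho$ for the density of $\phi$, in the sense of Haagerup's $L^p$ spaces [20]. The quantities

$$
\mathcal C_{\mathbf w}(z)=\mathrm{Tr}\,(w_1\rho^{z_1}w_2\rho^{z_2}\cdots w_k\rho^{z_k}),\qquad \mathrm{Re}\,z_j\ge0,\quad\sum_jz_j=1,\tag{8}
$$

are then well defined and bounded by $\prod_j\|w_j\|$. They are the analytic continuations of $\phi(w_1(s_1)\cdots w_k(s_k))$, where $w(s)=\rho^{is}w\rho^{-is}$ and $z_j=i(s_{j+1}-s_j)$ for $j<k$.

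The density of $\psi$ is

$$
\rho^{1/2}(1+v)\rho^{1/2}.\tag{9}
$$

Indeed, by the sign symmetries, this density defines a functional that equals $\omega$ on $\mathcal M$ and vanishes on $\hat{\mathcal M}u$. On $Ov$, with $O\in\mathcal M$, it gives $\mathrm{Tr}[\rho^{1/2}O\,(v\rho v)^{1/2}]$. Both $\phi$ and $\phi\circ\mathrm{Ad}\,v$ factor through $E$. This trace is therefore the matrix element of $O$ between the vectors that represent their restrictions in the natural cone of $\mathcal M$. These vectors are $\Omega$ and $v\Omega$, so the result is $\omega(Ov)$, as required.

Equations (7) and (9) are a continuum counterpart of the lattice decomposition of the spin density matrix into four Gaussian operators [21].

## 3 A convergent expansion of the relative entropy

The result of this section is general. Let $\phi$ be a faithful normal state, with density $\rho$, on any von Neumann algebra $\mathcal R$. Let $u,v\in\mathcal R$ be self-adjoint, with $u^2=1$ and $\|v\|\le1$. Let $\psi_\pm$ have densities $\rho^{1/2}(1\pm v)\rho^{1/2}$. Then

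$$
\ln2+\frac12\sum_\pm\big[S(\psi_\pm\|\phi)-S(\psi_\pm\|\psi_\pm\circ E_u)\big]=\sum_{m=1}^\infty\Xi_m,\tag{10}
$$

where

$$
\Xi_m=\frac\pi m\sum_{\mathbf w}\int d^{2m-1}y\;\mathcal C_{\mathbf w}(z)\prod_{j=1}^{2m}\kappa_{w_jw_{j+1}}(z_j),\qquad z_j=\frac1{2m}+iy_j,\quad\sum_jy_j=0.\tag{11}
$$

The sum runs over the words $\mathbf w\in\{u,v\}^{2m}$ in which each letter occurs an even number of times, and $w_{2m+1}=w_1$. The kernels are

$$
\kappa_{uu}(z)=\kappa_{vv}(z)=\frac1{2\sin\pi z},\qquad\kappa_{uv}(z)=\kappa_{vu}(z)=\frac i{2\cos\pi z}.\tag{12}
$$

They decay exponentially, so all the integrals converge absolutely. The terms are real and obey

$$
|\Xi_m|\le\frac1{m(m-1)},\qquad m\ge2.\tag{13}
$$

We prove this here for matrices. Appendix A extends the proof to arbitrary $\mathcal R$.

### 3.1 Derivation of the expansion

For two signs $\epsilon,\epsilon'$, define

$$
\varrho=(1+\epsilon u)^{1/2}\rho^{1/2}(1+\epsilon'v)\rho^{1/2}(1+\epsilon u)^{1/2}.
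$$

A bar will denote the average over the signs. The matrix $\varrho$ is twice one diagonal block of $\psi_{\epsilon'}$ with respect to $u$. Averaging $\mathrm{Tr}\varrho\ln\varrho$ over $\epsilon$ therefore gives

$$
\ln2\;\mathrm{Tr}\,\psi_{\epsilon'}+\mathrm{Tr}\,\psi_{\epsilon'}\ln\psi_{\epsilon'}-S(\psi_{\epsilon'}\|\psi_{\epsilon'}\circ E_u).
$$

Since $\psi_++\psi_-=2\rho$, the left side of Eq. (10) equals $\overline{\mathrm{Tr}\varrho\ln\varrho}-\mathrm{Tr}\rho\ln\rho$.

For $p\ge0$ and large $T$ we have $\int_0^T\ln(1+p/\tau)\,d\tau=p\ln T+p-p\ln p+o(1)$. Together with $\overline{\mathrm{Tr}\varrho}=\mathrm{Tr}\rho$, this gives

$$
\overline{\mathrm{Tr}\varrho\ln\varrho}-\mathrm{Tr}\rho\ln\rho=-\int_0^\infty d\tau\;\overline{\ln\frac{\det(1+\varrho/\tau)}{\det(1+\rho/\tau)}}.\tag{14}
$$

We now introduce the block matrices

$$
w=\begin{pmatrix}\epsilon u&0\\0&\epsilon'v\end{pmatrix},\qquad
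Y=i\sqrt{\frac\rho\tau}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
G=\frac Y{1+Y}=\begin{pmatrix}g_0&ig_1\\ig_1&g_0\end{pmatrix},
$$

where $g_0=\rho/(\tau+\rho)$ and $g_1=\sqrt{\tau\rho}/(\tau+\rho)$. Taking Schur complements gives

$$
\det(1+\varrho/\tau)=\det(1+Y+wY),\qquad\det(1+\rho/\tau)=\det(1+Y).
$$

The ratio in Eq. (14) is thus $\det(1+wG)$. Since $G^\dagger G=g_0\oplus g_0$, we have $\|wG\|<1$ for every $\tau>0$, and the logarithm can be expanded. The sign average keeps only the words that are even in both letters. We obtain Eq. (10) with

$$
\Xi_m=\frac1{2m}\int_0^\infty d\tau\;\overline{\mathrm{Tr}\,(wG)^{2m}}.\tag{15}
$$

The exchange of sum and integral is justified in Section 3.2. The traces are real, because conjugation by $\mathrm{diag}(1,-1)$ fixes $w$ and sends $G$ to $G^\dagger$.

Finally we insert the Mellin representations

$$
g_0=\int dy\,\frac{(\rho/\tau)^z}{2\sin\pi z},\qquad g_1=\int dy\,\frac{(\rho/\tau)^z}{2\cos\pi z},\qquad z=\frac1{2m}+iy.
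$$

The first holds for $0<\mathrm{Re}\,z<1$. The second holds for $|\mathrm{Re}\,z|<1/2$, which suffices because $g_1$ occurs only for $m\ge2$. The integral over $\tau$ produces $2\pi\delta(\sum_jy_j)$, and Eq. (11) follows.

### 3.2 Truncations of the expansion

Hölder's inequality and $\|w\|\le1$ give

$$
|\mathrm{Tr}(wG)^{2m}|\le\mathrm{Tr}(G^\dagger G)^m=2\,\mathrm{Tr}\,g_0^m.
$$

For $m\ge2$ we have $\int_0^\infty d\tau\,\mathrm{Tr}\,g_0^m=\mathrm{Tr}\rho/(m-1)=1/(m-1)$. This proves Eq. (13).

The term $m=1$ is $\frac12\int d\tau\,\mathrm{Tr}[(ug_0)^2+(vg_0)^2]$. Its integrand is non-negative, and it lies in $[0,1]$ by the same estimate. The double sum and integral thus converge absolutely. Summing Eq. (13) over $m>M$ bounds the truncation error by $1/M$, independently of the dimension.

## 4 An overview of some exact results for free fermions

Let $\chi(\theta)=\sum_r\chi_re^{ir\theta}$, with $r\in\mathbb Z+\frac12$, be one of the $2N$ chiral Majorana fields. Following Rehren and Tedesco [14], we define

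$$
\Psi(2\theta)=\tfrac12e^{i\theta/2}\big[\chi(\theta)-i\chi(\theta+\pi)\big]=\sum_{l\in\mathbb Z}\chi_{2l+1/2}\,e^{i(l+1/2)2\theta}.\tag{16}
$$

The mode expansion shows that $\Psi$ is a complex chiral fermion in its vacuum. The region $A$ becomes the single arc $|\theta|<\alpha$, and $B$ becomes the arc $\alpha<\theta<\pi-\alpha$. Changing the sign of $\chi(\theta+\pi)$ gives

$$
\Psi\to e^{i\theta}\Psi^\dagger.\tag{17}
$$

This is the action of $\gamma$ on the first arc, and of $\gamma_B$ on the second.

For a single arc the modular structure is geometric [22]. On each arc we use the coordinate

$$
e^\xi=\left|\frac{\sin(\alpha+\theta)}{\sin(\alpha-\theta)}\right|.\tag{18}
$$

The modular flow of $\mathcal M$ is $\xi\to\xi\pm2\pi s$, with the sign set by the chirality. The conjugation $J$ exchanges the points of the two arcs that have equal $\xi$. It acts in the same way on the two real components of $\Psi$, so it carries a local $O(2)$ transformation to the same transformation at the mirror point.

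We also need the $U(1)$ current algebra [23]. For a real, smooth, exponentially decaying function $f(\xi)$, the gauge transformation $\Psi\to e^{-if}\Psi$ is implemented by $W(f)=e^{iQ(f)}\in\mathcal M$. The smeared current $Q$ is Gaussian in the vacuum, with

$$
\omega\big(Q(f)Q(g)\big)=\frac1{4\pi^2}\int_{\mathbb R}d\nu\,\frac{\nu\,\overline{\hat f(\nu)}\,\hat g(\nu)}{1-e^{-2\pi\nu}},\qquad\hat f(\nu)=\int d\xi\,e^{-i\nu\xi}f(\xi).\tag{19}
$$

If instead $f$ tends to multiples of $2\pi$ at the two ends and $e^{if}$ has winding number $p$, the implementing unitary changes the number of $\Psi$ particles by $\pm p$.

## 5 Ising model

The Ising model is the case $N=1$. We keep $N$ general, since it enters only as an exponent.

### 5.1 Correlation functions of the twists

By Eqs. (6) and (17), each twist $w\in\{u,v\}$ acts on $\mathcal M$ as $\Psi\to e^{i\theta_w(\xi)}\Psi^\dagger$. The function $\theta_u$ is the inverse of Eq. (18) on the first arc, and $\theta_v$ is its inverse on the second:

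$$
\theta_u=\arctan\Big(\tan\alpha\,\tanh\frac\xi2\Big),\qquad\theta_v=\frac\pi2-\arctan\Big(\cot\alpha\,\tanh\frac\xi2\Big).\tag{20}
$$

Set $a_u=2\alpha$ and $a_v=\pi-2\alpha$. Then $\theta_w'=\pm\frac12\sin a_w/(\cosh\xi+\cos a_w)$, with the upper sign for $u$, and so

$$
\widehat{\theta_u'}(\nu)=\pi\frac{\sinh a_u\nu}{\sinh\pi\nu},\qquad\widehat{\theta_v'}(\nu)=-\pi\frac{\sinh a_v\nu}{\sinh\pi\nu}.\tag{21}
$$

Both twists are local reflections in $O(2)$. A product of an even number of them, at any modular times, is therefore a $U(1)$ gauge transformation, and its expectation value is Gaussian.

To state the result, we assign charges to the letters of a word:

$$
q_j=(-1)^j\ \text{ if }w_j=u,\qquad q_j=-(-1)^j\ \text{ if }w_j=v.
$$

We call a word *neutral* if its length is even and $\sum_jq_j=0$. There are $\binom{2m}{m}$ neutral words of length $2m$, and each is even in both letters. In Appendix B we prove that $\mathcal C_{\mathbf w}$ vanishes unless $\mathbf w$ is neutral, and that for a neutral word

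$$
\mathcal C_{\mathbf w}(z)=\exp\Big[N\sum_{i<j}q_iq_j\,U_{w_iw_j}(t_{ij})\Big],\qquad t_{ij}=z_i+\dots+z_{j-1}.\tag{22}
$$

The pair potential is

$$
U_{ww'}(t)=\int_0^\infty\frac{d\nu}\nu\,\frac{\sinh(a_w\nu)\sinh(a_{w'}\nu)\,\sinh(\pi t\nu)\sinh(\pi(1-t)\nu)}{\sinh^3\pi\nu}.\tag{23}
$$

Since $a_w<\pi$, this integral converges for $0\le\mathrm{Re}\,t\le1$.

### 5.2 The explicit result

The automorphism $v\to-v$ preserves $\phi$, commutes with $E_u$ and exchanges $\psi_+$ with $\psi_-$. The two signs in Eq. (10) therefore contribute equally. Combining Eqs. (7), (9), (10) and (22), we obtain our main result:

$$
\boxed{
\begin{aligned}
F_{\rm vN}(x)&=-\ln2+\sum_{m=1}^\infty\Xi_m(x),\\
\Xi_m(x)&=\frac\pi m\sum_{\mathbf w\ {\rm neutral}}\int d^{2m-1}y\;\prod_{j=1}^{2m}\kappa_{w_jw_{j+1}}(z_j)\prod_{i<j}e^{Nq_iq_jU_{w_iw_j}(t_{ij})}.
\end{aligned}}\tag{24}
$$

Here $x=\sin^2\alpha$, the words have length $2m$, and $z_j=\frac1{2m}+iy_j$ with $\sum_jy_j=0$. The kernels are those of Eq. (12). The error bound (2) follows from Eq. (13).

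The first term is

$$
\Xi_1=\frac\pi4\int_{\mathbb R}\frac{dy}{\cosh^2\pi y}\Big[e^{-NU_{uu}(1/2+iy)}+e^{-NU_{vv}(1/2+iy)}\Big].\tag{25}
$$

The second term is a threefold integral over the words $uuuu$, $vvvv$ and the four rotations of $uuvv$. The map $x\to1-x$ exchanges $a_u$ with $a_v$, which amounts to exchanging the two letters. Every $\Xi_m$ is thus crossing symmetric.

The same argument gives the mutual information of the even subtheory. Setting $v=0$ in Eq. (10) and using Eq. (4), we find

$$
I_{\mathcal N}=-\frac N6\ln(1-x)-\ln2+\sum_{m\ge1}\Xi_m^{(u)},\qquad0\le\Xi_m^{(u)}\le\frac1{2m(2m-1)}.\tag{26}
$$

Here $\Xi_m^{(u)}$ is the contribution of the word $u^{2m}$. Its bounds follow from Eq. (15), whose integrand reduces to $\mathrm{Tr}(g_0^{1/2}ug_0^{1/2})^{2m}$. Equation (26) uses only the twist $u$, so it also holds for a single chiral fermion, with $N=1/2$. In that case it gives the mutual information of the chiral Virasoro algebra at $c=1/2$.

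### 5.3 Comparison with known results

The following comparisons test signs and normalisations. They are not part of the proof.

*Second Rényi entropy.* Formally, $\mathcal F_n=2^{1-n}\mathrm{Tr}[(1+u)\rho^{1/2}(1+v)\rho^{1/2}]^n/\mathrm{Tr}\rho^n$. For $n=2$ only the empty word, $uu$ and $vv$ contribute. Repeating Appendix B at half the modular temperature gives the weight

$$
\exp\Big[-N\int_0^\infty\frac{d\nu}\nu\frac{\sinh^2a_w\nu}{\sinh2\pi\nu}\Big]=\Big(\cos\frac{a_w}2\Big)^{N/2}
$$

for $ww$. Hence $\mathcal F_2=\frac12[1+x^{N/4}+(1-x)^{N/4}]$. This agrees with Ref. [2] for $N=1$ and with Ref. [11] for $N=2$.

*Small $x$.* As $\alpha\to0$, the potentials $U_{uu}$ and $U_{uv}$ vanish, while

$$
U_{vv}(t)=\frac12\ln\frac{\sin\pi t}{2\alpha}+o(1).
$$

Each letter $v$ then costs a factor $x^{N/8}$, as does each spin field in the fusion channels of Ref. [7]. The words without $v$ give $\Xi_m\to1/[2m(2m-1)]$, and their sum cancels $-\ln2$.

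In a neutral word with two letters $v$, these are separated by even strings of $u$. Summing over the strings replaces $g_0$ by

$$
g_0-g_1^2\sum_{l\ge1}g_0^{2l-1}=\frac{\rho}{\tau+2\rho},
$$

which halves the $vv$ part of Eq. (25). We find

$$
F_{\rm vN}\simeq\frac{(4x)^{N/4}}2\,\frac{\sqrt\pi\,\Gamma(1+N/4)}{4\,\Gamma(3/2+N/4)}.
$$

For $N=1$ this is the leading term of Ref. [3]. For $N=2$ it equals $\pi\sqrt x/8$, as in Refs. [10,11].

## 6 Upper and lower bounds from finite matrices

The correlators (22) also determine $F_{\rm vN}$ without any integration over modular times.

Choose linearly independent words $b_1=1,b_2,\dots,b_d$ in the operators $u(s)$ and $v(s)$, and call their span $\mathcal V$. For two faithful states $\phi_1,\phi_2$, define

$$
\mathsf A_{ij}=\phi_1(b_i^\dagger b_j),\qquad\mathsf B_{ij}=\phi_2(b_jb_i^\dagger),\qquad\mathsf T=\mathsf B^{-1/2}\mathsf A\mathsf B^{-1/2},\qquad\zeta=\mathsf B^{1/2}e_1,
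$$

and set $S_{\mathcal V}(\phi_1\|\phi_2)=\zeta^\dagger\,\mathsf T\ln\mathsf T\,\zeta$. Let $E_v(O)=(O+vOv)/2$. Then

$$
S_{\mathcal V}(\psi\circ E_u\|\phi)-\frac N4(1-2\alpha\cot2\alpha)\;\le\;F_{\rm vN}\;\le\;\ln2-S_{\mathcal V}(\phi\|\phi\circ E_v)-S_{\mathcal V}(\psi\|\psi\circ E_u).\tag{27}
$$

By Eq. (9), every matrix element is a sum of at most four correlators (22). Both bounds improve monotonically as $\mathcal V$ grows. Both converge to $F_{\rm vN}$ when $\mathcal V$ exhausts the words with times in a countable dense set.

To prove this we use Kosaki's formula [24],

$$
S(\phi_1\|\phi_2)=\sup_{L,\,O_t}\Big\{\ln L-\int_{1/L}^\infty\frac{dt}t\Big[\phi_1\big((1-O_t)^\dagger(1-O_t)\big)+t^{-1}\phi_2(O_tO_t^\dagger)\Big]\Big\}.
$$

The step functions $O_t$ may be restricted to any strongly$^*$ dense subspace that contains $1$. For $O_t\in\mathcal V$, the minimum of the square bracket is $\zeta^\dagger\mathsf T(1+t\mathsf T)^{-1}\zeta$. Since $\zeta^\dagger\mathsf T\zeta=1$, the restricted supremum is $S_{\mathcal V}$. Thus $S_{\mathcal V}\le S$, and $S_{\mathcal V}$ increases to the relative entropy on the algebra generated by all the $u(s)$ and $v(s)$.

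This algebra is invariant under the modular flow. By Takesaki's theorem it is the range of a conditional expectation that preserves $\phi$. Since it contains $u$ and $v$, the expectation preserves all the states in Eq. (27). By Eq. (4), the limit of $S_{\mathcal V}$ is then the full relative entropy. It remains to show that both sides of Eq. (27) equal $F_{\rm vN}$ when $S_{\mathcal V}$ is replaced by $S$.

For the upper bound, note that Eq. (11) is symmetric in its two letters. Applying Eq. (10) to the pairs $(1,v)$ and $(v,1)$ and equating the results gives

$$
S(\psi\|\phi)=\ln2-S(\phi\|\phi\circ E_v).
$$

This is an instance of the entropic certainty relation [13,25]. Substituting it in Eq. (7) gives the claim.

For the lower bound, let a superscript $u$ denote composition with $\mathrm{Ad}\,u$. Donald's identity [17] reads

$$
S(\psi\circ E_u\|\phi)+S(\psi\|\psi\circ E_u)=\tfrac12S(\psi\|\phi)+\tfrac12S(\psi^u\|\phi).
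$$

Since $\psi\circ E=\phi$ and $\phi^u\circ E=\phi^u$, Eq. (4) gives $S(\psi^u\|\phi)=S(\psi\|\phi^u)=S(\psi\|\phi)+S(\phi\|\phi^u)$. Therefore

$$
F_{\rm vN}=S(\psi\circ E_u\|\phi)-\tfrac12S(\phi\|\phi^u).
$$

The last term follows from Eq. (22):

$$
S(\phi\|\phi^u)=-\partial_t\,\mathcal C_{uu}(t,1-t)\big|_{t=0}=\pi N\int_0^\infty d\nu\,\frac{\sinh^22\alpha\nu}{\sinh^2\pi\nu}=\frac N2(1-2\alpha\cot2\alpha).
$$

This completes the proof of Eq. (27).

## 7 Conclusions

We have obtained the von Neumann scaling function of two intervals in the Ising CFT, and in all $\mathrm{Spin}(N)_1$ models, at every cross ratio. In contrast with the truncations of Refs. [6–8], the series (24) is proved to converge to the mutual information and comes with an explicit error bound. Convergence holds because the twists are bounded operators, and each term is kept exact in $x$.

The result is a series rather than a closed form, and the guaranteed rate $1/M$ is slow. For numerical work the two-sided bounds (27) may be preferable, since their difference certifies the accuracy. We have not evaluated them numerically or determined their rate of convergence. We have also worked directly in the continuum at $n=1$, and have not constructed $\mathcal F_n$ for complex $n$.

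It would be interesting to extend the method to more intervals, where the twists generate a non-abelian gauge group, and to the logarithmic negativity.

## Appendix A. The expansion in a general von Neumann algebra

The proof of Section 3 holds in a finite von Neumann algebra when $\rho$ and $\rho^{-1}$ are bounded. One replaces $\det$ by the Fuglede–Kadison determinant. This is multiplicative, equals one on unipotent block triangular matrices, and satisfies $\ln\det(1+Z)=\mathrm{Re}\,\mathrm{Tr}\ln(1+Z)$ for $\|Z\|<1$.

For the general case we use two known results.

1. *Haagerup's reduction theorem* [20]. The algebra $\mathcal R$ is the range of a faithful normal conditional expectation in a larger algebra, to which $\phi$ is extended by composition. The larger algebra contains increasing finite subalgebras $\mathcal R_l$ with weakly dense union. Each is the range of a $\phi$-preserving conditional expectation $\Phi_l$. On each, $\phi$ has a bounded and boundedly invertible density with respect to a finite trace.
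2. *Araki's continuity theorem* [26]. If $\phi_{1,l}\to\phi_1$ and $\phi_{2,l}\to\phi_2$ in norm, and $\phi_{1,l}\le\lambda\phi_{2,l}$ for a fixed $\lambda$, then $S(\phi_{1,l}\|\phi_{2,l})\to S(\phi_1\|\phi_2)$.

Passing between these algebras changes neither the correlators (8) nor, by Eq. (4), the relative entropies.

Set $v_l=\Phi_l(v)$ and $u_l=\mathrm{sgn}\,\Phi_l(u)$, with $\mathrm{sgn}\,0=1$. By martingale convergence, $\Phi_l(u)\to u$ and $v_l\to v$ strongly. The sign function is continuous on the spectrum of $u$, so $u_l\to u$ strongly as well. Equations (10)–(13) hold for the pair $(u_l,v_l)$ in $\mathcal R_l$.

Consider first the left side of Eq. (10). The functionals $\psi_{\pm,l}$ and $\psi_{\pm,l}\circ E_{u_l}$ converge in norm. They satisfy $\psi_{\pm,l}\le2\phi$ and $\psi_{\pm,l}\le2\,\psi_{\pm,l}\circ E_{u_l}$. Araki's theorem then gives convergence of both relative entropies.

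On the right side, we use the interpolation inequality

$$
\|O\rho^{1/k}\|_k\le\|O\|^{1-2/k}\|O\rho^{1/2}\|_2^{2/k},\qquad k\ge2,
$$

with $O=u_l-u$ and $O=v_l-v$. Together with Hölder's inequality, it shows that the correlators converge on the contour of Eq. (11). They are bounded by one, so each $\Xi_m$ converges by dominated convergence. The bound (13) passes to the limit and allows the limit to be taken term by term. This proves Eqs. (10)–(13) in general.

## Appendix B. Evaluation of the twist correlators

Test functions have one entry for each of the $2N$ chiral components, and we display a single entry. Equation (19) gives

$$
W(f)W(g)=e^{-i\varsigma(f,g)/2}\,W(f+g),\qquad\varsigma(f,g)=\frac1{4\pi}\int d\xi\,(f'g-fg').\tag{B.1}
$$

For the opposite chirality, the sign of $\varsigma$ and the direction of the modular flow are both reversed. Since $\theta_w'$ is even, its contribution will be the same.

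A twist acts on $\mathcal M$ as charge conjugation followed by the gauge transformation $\theta_w$. Hence

$$
wW(f)w=e^{i\varsigma(\theta_w,f)}\,W(-f).\tag{B.2}
$$

*Modular flow of a twist.* Let $\theta_w^s(\xi)=\theta_w(\xi-2\pi s)$. The function $g=(\theta_w^s-\theta_w)/2$ decays exponentially. The modular flow of $\phi$ restricts to that of $\mathcal M$ and commutes with the sign automorphisms. Thus $w(s)$ and $W(g)wW(-g)$ are both self-adjoint unitaries in $\mathcal Mw$, and both act on $\mathcal M$ as $\Psi\to e^{i\theta_w^s}\Psi^\dagger$. Since $\mathcal M$ is a factor, they differ at most by a sign. Continuity in $s$ fixes this sign:

$$
w(s)=W(g)\,w\,W(-g).\tag{B.3}
$$

*Words that are not neutral.* A word that is odd in either letter is annihilated by $E$. Any other word is a unitary in $\mathcal M$. It implements the gauge transformation

$$
f=-\sum_j(-1)^j\theta_j,\qquad\theta_j=\theta_{w_j}^{s_j}.
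$$

For such a word we may write $\sum_{j:\,w_j=v}(-1)^j=2p$ with $p$ an integer, and then $\sum_jq_j=-4p$. The difference $\theta_v-\theta_u$ tends to $0$ as $\xi\to+\infty$ and to $\pi$ as $\xi\to-\infty$. So $e^{if}$ has winding number $\pm p$.

The standard implementer of this transformation is even, because there are $2N$ components, and it is localised in $A$. It therefore lies in the factor $\mathcal M$, and the word is a multiple of it. For $p\ne0$ it carries non-zero charge, and the expectation value vanishes.

*Neutral words.* These are exactly the words that reduce to the identity by $u^2=v^2=1$. Using Eqs. (B.1)–(B.3), we can move all the operators $W$ to the left and cancel the letters. The word becomes a phase times $W(f)$.

To find the phase, we extend Eq. (B.1) abstractly to all functions with exponentially decaying derivative. We also adjoin an involution $K$ with $KW(f)K=W(-f)$. The elements $W(\theta_w)K$ square to one and satisfy Eq. (B.2). Conjugating them as in Eq. (B.3) gives $W(\theta_w^s)K$. The reduction above uses only these relations, so it gives the same phase in the extended algebra. There the product is immediate:

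$$
w_1(s_1)\cdots w_{2m}(s_{2m})=\exp\Big[-\frac i2\sum_{i<j}(-1)^{i+j}\varsigma(\theta_i,\theta_j)\Big]\,W(f).\tag{B.4}
$$

Apart from the constant $\pi/2$ in $\theta_v$, the functions (20) are odd. This constant cancels in $f$, and its contribution to the phase does not depend on the $s_j$. At $s_j=0$ the word equals one and $\varsigma$ vanishes between odd functions. The constant can therefore be dropped.

Let $h_j=q_j\sinh(a_{w_j}\nu)$. For the odd parts, Eq. (21) gives

$$
(-1)^{i+j}\varsigma(\theta_i,\theta_j)=-\frac12\int_0^\infty\frac{d\nu}\nu\,\frac{h_ih_j}{\sinh^2\pi\nu}\,\sin2\pi\nu(s_j-s_i).
$$

Likewise, Eq. (19) gives

$$
\ln\omega(W(f))=-\frac18\int_0^\infty\frac{d\nu}\nu\,\frac{\coth\pi\nu}{\sinh^2\pi\nu}\,\Big|\sum_jh_je^{-2\pi i\nu s_j}\Big|^2 .
$$

We combine these in Eq. (B.4), include all $2N$ components, and set $t_{ij}=i(s_j-s_i)$. The result is

$$
\ln\mathcal C_{\mathbf w}=-\frac N2\int_0^\infty\frac{d\nu}{\nu\sinh^3\pi\nu}\Big[\frac12\sum_jh_j^2\cosh\pi\nu+\sum_{i<j}h_ih_j\cosh\pi\nu(1-2t_{ij})\Big].
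$$

In a neutral word the charges of each letter sum to zero separately. Hence $\sum_jh_j=0$ and $\frac12\sum_jh_j^2=-\sum_{i<j}h_ih_j$. The identity

$$
\cosh\pi\nu-\cosh\pi\nu(1-2t)=2\sinh(\pi t\nu)\sinh(\pi(1-t)\nu)
$$

now gives Eq. (22) at real modular times. Both sides of Eq. (22) are analytic in the domain (8) and continuous up to its boundary, so they agree throughout it.

## References

[1] P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.

[2] V. Alba, L. Tagliacozzo and P. Calabrese, arXiv:0910.0706.

[3] P. Calabrese, J. Cardy and E. Tonni, arXiv:1011.5482.

[4] T. Grava, A. P. Kels and E. Tonni, arXiv:2104.06994.

[5] C. A. Agón, M. Headrick, D. L. Jafferis and S. Kasko, Phys. Rev. D 89 (2014) 025018; C. De Nobili, A. Coser and E. Tonni, arXiv:1501.04311.

[6] M. A. Rajabpour and F. Gliozzi, arXiv:1112.1225.

[7] P. Ruggiero, E. Tonni and P. Calabrese, arXiv:1805.05975.

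[8] H. F. Jia, arXiv:2611.03630.

[9] P. Calabrese, J. Cardy and E. Tonni, arXiv:0905.2069.

[10] C. Córdova, T. Kim and B. Labbedi, arXiv:2612.18706.

[11] K. Tasuki, arXiv:2612.22757.

[12] R. Longo and F. Xu, Adv. Math. 337 (2018) 139.

[13] H. Casini, M. Huerta, J. M. Magán and D. Pontello, JHEP 02 (2020) 014.

[14] K.-H. Rehren and G. Tedesco, Lett. Math. Phys. 103 (2013) 19.

[15] G. Sárosi and T. Ugajin, arXiv:1705.01486; N. Lashkari, H. Liu and S. Rajagopal, arXiv:1811.05052.

[16] Y. Kawahigashi, R. Longo and M. Müger, Commun. Math. Phys. 219 (2001) 631; Y. Kawahigashi and R. Longo, Commun. Math. Phys. 244 (2004) 63.

[17] M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993), Chapter 5.

[18] H. Casini and M. Huerta, Class. Quantum Grav. 26 (2009) 185005.

[19] U. Haagerup, Math. Scand. 37 (1975) 271; S. Doplicher and R. Longo, Invent. Math. 75 (1984) 493.

[20] U. Haagerup, M. Junge and Q. Xu, Trans. Amer. Math. Soc. 362 (2010) 2125, Sections 1 and 2.

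[21] M. Fagotti and P. Calabrese, J. Stat. Mech. (2010) P04016.

[22] A. Wassermann, Invent. Math. 133 (1998) 467.

[23] A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. 10 (1987) 1.

[24] H. Kosaki, J. Operator Theory 16 (1986) 335.

[25] J. M. Magán and D. Pontello, Phys. Rev. A 103 (2021) 012211.

[26] H. Araki, Publ. RIMS Kyoto Univ. 13 (1977) 173, Theorem 3.7.
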